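\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\def\k{\mathrm{k}}
\def\PP{\mathbb P}
\def\HH{\mathbb H}
\def\LL{\mathbb L}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\cY{\mathcal Y}

\begin{document}

\title[Large powers with linear resolutions]{Characterization of ideals whose large powers have a linear free resolution}
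\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal generated by forms of one degree, in characteristic zero. We prove that $I^s$ has a linear resolution for all large $s$ if and only if the fibers of the morphism defined by these forms on the blow-up of $I$ are linear spaces whose conormal complexes are $0$-regular and have only the sections coming from the target. For a smooth variety, this is a condition on one vector bundle for each fiber. We deduce that the Nevo--Peeva theorem on gap-free graphs has an analogue for K3 surfaces and for smooth varieties without plane curves. We show that the analogue fails for smooth threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\k[x_0,\ldots,x_n]$, $n\ge1$, be a polynomial ring over an algebraically closed field of characteristic zero, and let $I$ be an ideal generated by a nonzero space $W$ of forms of degree $d$. By \cite{CHT,Kod}, there is an integer $b(I)\ge0$ with $\reg I^s=ds+b(I)$ for $s\gg0$. The large powers of $I$ have a linear resolution exactly when $b(I)=0$.

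For edge ideals, it is now known when this happens. An edge ideal has linear syzygies exactly when its graph is gap-free, and Nevo and Peeva \cite{NP} asked whether this forces $b(I)=0$. Minh and Vu \cite{MV} characterized the graphs whose second or third power is linear. Recently, Dupont Garc\'ia \cite{DG} and H\`a \cite{Ha2} answered the question affirmatively, Chau \cite{Cha} obtained linear quotients, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} computed the regularity of every power of every edge ideal. In this paper, we characterize the condition $b(I)=0$ for an arbitrary ideal generated in one degree.

Let $B\subseteq\PP^n\times\PP^r$, $r=\dim W-1$, be the blow-up of $\PP^n$ along $I$, and let $\varphi\colon B\to\PP^r$ be the morphism given by $W$. For a closed point $p\in\varphi(B)$, we regard the fiber $\Lambda_p$ as a subscheme of $\PP^n$, and we write $T_p^*$ for the cotangent space of $\PP^r$ at $p$. For smooth varieties the answer is as follows.

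\begin{thm}\label{thm_smooth}
Assume that $I$ defines a smooth subscheme of $\PP^n$. Then $I^s$ has a linear resolution for all $s\gg0$ if and only if every fiber $\Lambda_p$ is a linear space, its conormal bundle $N^*_{\Lambda_p/B}$ is $0$-regular, and the natural map $T_p^*\to H^0(N^*_{\Lambda_p/B})$ is surjective.
\end{thm}

We use this to find out how far the Nevo--Peeva theorem extends to varieties.

\begin{thm}\label{thm_positive}
Let $I$ be the ideal of a smooth variety $X$, generated in degree $d$.
\begin{enumerate}
\item If $I$ has linear syzygies and $X$ contains no plane curve of degree $d$, then $I^s$ has a linear resolution for $s\gg0$.
\item If $d=2$ and $X$ is a K3 surface embedded by a complete linear system, then the following are equivalent: some power of $I$ has a linear resolution; all large powers do; $I$ has linear syzygies; a general hyperplane section has Clifford index at least $3$.
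\end{enumerate}
\end{thm}

Part (1) covers all nonplanar curves and, for $d=2$, all varieties without rational curves. In general, however, no fixed number of linear steps is enough. Recall that $I$ satisfies $N_{2,e}$ if $\Tor_i^S(S/I,\k)$ is concentrated in degree $i+1$ for $1\le i\le e$.

\begin{thm}\label{thm_negative}
For every $e\ge2$, there is a smooth irreducible variety of dimension $e+1$ whose ideal $I$ satisfies $N_{2,e}$ and $\reg I^s\ge2s+1$ for all $s\ge1$.
\end{thm}

Theorem \ref{thm_smooth} is a special case of our main result, which needs no hypothesis on singularities. The conormal bundle is replaced by the \emph{conormal complex} $\cN_p=\LL_{\Lambda_p/B}[-1]$, where $\LL$ is the cotangent complex. It is written out in \eqref{eq_N}.

\begin{thm}\label{thm_main}
Let $I$ be any nonzero ideal generated in one degree. Then $I^s$ has a linear resolution for all $s\gg0$ if and only if, for every $p\in\varphi(B)$,
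\begin{enumerate}
\item the scheme $\Lambda_p$ is a linear subspace of $\PP^n$, and
\item $\HH^i(\cN_p(-i))=0$ for $i\ge1$, and $T_p^*\to\HH^0(\cN_p)$ is surjective.
\end{enumerate}
\end{thm}

The closest earlier results are the following. When $I$ is primary to the maximal ideal, $\varphi$ is finite, and Eisenbud and Harris \cite{EH} expressed $b(I)$ through the regularity of the fibers. In that case (2) follows from (1). For general $I$, Chardin \cite{Ch}, completing work of H\`a \cite{Ha1}, expressed $b(I)$ through the regularity of $B$ over the local rings of $\PP^r$. That description involves all the infinitesimal neighborhoods of a fiber. Theorem \ref{thm_main} shows that the vanishing of $b(I)$ is decided at first order. The fibers alone do not decide it, even for smooth varieties, since in Theorem \ref{thm_negative} they are all linear. The observation that linear syzygies give linear fibers goes back to \cite{HKS,Ve}.

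Both implications are proved with a Tate resolution of the Rees algebra. For necessity, we bound the degrees of its variables, as is done for Koszul algebras in \cite{ACI}. For sufficiency, we restrict it to a fiber and filter it as in Quillen's fundamental spectral sequence \cite{Q}. The graded pieces are symmetric powers of one complex, and regularity passes to symmetric powers in characteristic zero.

Our results do not bound the first linear power, do not compute $b(I)$ when it is positive, and give nothing new for edge ideals. They also leave open the case between curves and threefolds, which Proposition \ref{prop_surface} reduces to a question on conics.

\begin{quest}
Let $I$ be the ideal of a smooth projectively normal surface, generated by quadrics with linear syzygies. Is $b(I)=0$?
\end{quest}

Section \ref{sec_basic} collects the facts that we need on regularity, blow-ups, and conormal complexes. Theorems \ref{thm_main} and \ref{thm_smooth} are proved in Section \ref{sec_main}, Theorem \ref{thm_positive} in Section \ref{sec_smooth}, and Theorem \ref{thm_negative} in Section \ref{sec_example}.

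\section{Castelnuovo--Mumford regularity, blow-ups, and conormal complexes}\label{sec_basic}

In this section, we fix the notation and restate the two sides of Theorem \ref{thm_main} in the form in which we compare them.

\subsection{Regularity of modules and complexes}
Let $A$ be a noetherian ring, $P=A[x_0,\ldots,x_n]$, and $\m=(x_0,\ldots,x_n)$. The regularity of a finitely generated graded $P$-module $M$ is
$$\reg M=\max\{i+t\mid H^i_\m(M)_t\ne0\}.$$
The module $M$ is generated in degrees at most $\reg M$; see \cite{BS}.

Complexes of sheaves are indexed homologically, and $[1]$ raises homological degrees by one. Hypercohomology $\HH^i$ is indexed as usual. Thus $H^{i+j}$ of the $j$-th term, or of the $j$-th homology sheaf, contributes to $\HH^i$.

\begin{defn}
Let $\cG$ be a complex on $\PP^k$ with coherent homology, concentrated in degrees $\ge0$. It is \emph{$m$-regular} if $\HH^i(\cG(t))=0$ for all $i\ge1$ and $t\ge m-i$.
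\end{defn}

\begin{lem}\label{lem_regular}
Let $\cG$ and $\cG'$ be such complexes.
\begin{enumerate}
\item If $\HH^i(\cG(m-i))=0$ for all $i\ge1$, then $\cG$ is $m$-regular.
\item If $\cG$ is $m$-regular and $\cG'$ is $m'$-regular, then $\cG\otimes^{\mathbf L}\cG'$ is $(m+m')$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le j\le k$, the Koszul complex gives a finite resolution of $\Omega^j(j)$ whose $l$-th term is a sum of copies of $\cO(-1-l)$. Taking $j=0$, we see that $\HH^i(\cG(t))=0$ as soon as $\HH^{i+l}(\cG(t-1-l))=0$ for all $l\ge0$. Induction on $i+t$ gives (1).

The same resolutions give $\HH^i(\cG(m)\otimes\Omega^j(j))=0$ for $i\ge1$. By Beilinson's resolution of the diagonal \cite{Be}, $\cG$ is an iterated extension of the complexes
$$\cO(-m-j)[j]\otimes_\k\mathbf R\Gamma\bigl(\cG(m)\otimes\Omega^j(j)\bigr),\qquad 0\le j\le k.$$
These are sums of complexes $\cO(-m-j)[j+c]$ with $c\ge0$, and each $\cG'(-m-j)[j+c]$ is $(m+m')$-regular. This proves (2).
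\end{proof}

\subsection{Blow-ups and their stalks}
The Rees algebra $R=\bigoplus_{s\ge0}I^s(ds)$ is a bigraded quotient of $S\otimes\Sym W$, with $R_{t,s}=(I^s)_{ds+t}$. It defines $B$, and $\Proj R_{0,*}=\varphi(B)$. For $p\in\varphi(B)$, let $(A,\n)$ be the local ring of $\PP^r$ at $p$, so that $T_p^*=\n/\n^2$. The stalk of $R$ at $p$ is a graded ring
$$R_p=P/J,\qquad P=A[x_0,\ldots,x_n].$$
We denote by $\cJ$ the ideal sheaf of $J$ on $\PP^n_A$. The next lemma is a case of Chardin's theorem \cite{Ch}, and we include the short proof.

\begin{lem}\label{lem_stalk}
The ideal $I^s$ has a linear resolution for all $s\gg0$ if and only if $\reg R_p\le0$ for all $p\in\varphi(B)$. Moreover, $\reg R_p\le0$ if and only if
\begin{equation}\label{eq_stalk}
H^i(\PP^n_A,\cJ(t))=0\quad\text{for } i\ge1 \text{ and } t\ge1-i.
\end{equation}
\end{lem}

\begin{proof}
The ideal $I^s$ has a linear resolution exactly when $H^i_\m(R)_{t,s}=0$ for $i+t>0$. The $\Sym W$-modules $H^i_\m(R)_{t,*}$ are finitely generated, and only finitely many with $i+t>0$ are nonzero. Such a module vanishes in large degrees if and only if all its stalks $H^i_\m(R_p)_t$ vanish. This gives the first statement.

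Since $\reg P=0$, we have $\reg R_p\le0$ if and only if $\reg J\le1$. As $R$ is a domain, $H^0_\m(J)=H^1_\m(J)=0$. For $i\ge1$ we have $H^{i+1}_\m(J)_t=H^i(\cJ(t))$, and the second statement follows.
\end{proof}

\subsection{Tate resolutions and conormal complexes}\label{subsec_tate}
A \emph{Tate resolution} of $R_p$ is a free graded-commutative differential graded algebra $P[Y]$ resolving $R_p$. Here $Y=\bigsqcup_{i\ge1}Y_i$, and $Y_i$ is a finite set of variables of homological degree $i$, each having an internal degree. The variables in $Y_1$ map to homogeneous generators of $J$. Those in $Y_{i+1}$ map to homogeneous cycles generating $H_i(P[Y_{\le i}])$; see \cite{Av}.

Let $\cY_i$ be the sheaf of the free module on $Y_i$; it is a sum of line bundles. In characteristic zero, the complex of indecomposables $\cY_\bullet\otimes\cO_B$ represents the cotangent complex of $B$ over $\PP^n_A$ \cite[Section 9]{Q}.

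Assume that $\Lambda=\Lambda_p$ is a linear space of dimension $k$, with ideal sheaf $\cI_\Lambda$ in $\PP^n$. It is regularly embedded in $\PP^n_A$, with conormal bundle $(T_p^*\otimes\cO_\Lambda)\oplus\cI_\Lambda/\cI_\Lambda^2$. The transitivity triangle for $\Lambda\to B\to\PP^n\times\PP^r$ gives
\begin{equation}\label{eq_N}
\cN_p\simeq\bigl[\cdots\to\cY_2|_\Lambda\to\cY_1|_\Lambda\to(T_p^*\otimes\cO_\Lambda)\oplus\cI_\Lambda/\cI_\Lambda^2\bigr],
\end{equation}
with the last term in degree $0$. The quotient by the subcomplex $T_p^*\otimes\cO_\Lambda$ is
$$\cE=\bigl[\cdots\to\cY_2|_\Lambda\to\cY_1|_\Lambda\to\cI_\Lambda/\cI_\Lambda^2\bigr].$$
Since $\cJ$ generates $\cI_\Lambda$ modulo $\n$, we have
\begin{equation}\label{eq_low}
H_0(\cE)=0,\qquad H_1(\cE)=\ker\bigl(\cJ\otimes\cO_\Lambda\to\cI_\Lambda/\cI_\Lambda^2\bigr).
\end{equation}
In particular, $\HH^i(\cE(t))=0$ for $i\ge k$ and all $t$.

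\begin{lem}\label{lem_E}
If $\Lambda$ is linear, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition (2) of Theorem \ref{thm_main} holds at $p$.
\item[(b)] $\HH^i(\cE(-i))=0$ for $0\le i<k$.
\item[(c)] $\cE[-1]$ is $1$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Consider $0\to T_p^*\otimes\cO_\Lambda\to\cN_p\to\cE\to0$. It identifies $\HH^0(\cE)$ with the cokernel of $T_p^*\to\HH^0(\cN_p)$. For $i\ge1$, both $H^i(\cO_\Lambda(-i))$ and $H^{i+1}(\cO_\Lambda(-i))$ vanish, so $\HH^i(\cE(-i))\cong\HH^i(\cN_p(-i))$. Hence (a) and (b) are equivalent. Lemma \ref{lem_regular}(1) gives the equivalence with (c).
\end{proof}

\section{Linear resolutions of large powers of arbitrary ideals}\label{sec_main}

In this section, we prove Theorem \ref{thm_main} and deduce Theorem \ref{thm_smooth}. By Lemma \ref{lem_stalk}, it is enough to establish the following local statement.

\begin{thm}\label{thm_local}
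Let $p\in\varphi(B)$. Then $\reg R_p\le0$ if and only if conditions (1) and (2) of Theorem \ref{thm_main} hold at $p$.
\end{thm}

Each implication rests on one lemma.

\begin{lem}\label{lem_degrees}
If $\reg R_p\le0$, then $R_p$ has a Tate resolution in which every variable of $Y_i$ has internal degree at most $i$.
\end{lem}

\begin{proof}
As $\reg J\le1$, we can choose $Y_1$ as required. Suppose that $Y_1,\ldots,Y_i$ have been chosen, and put $C=P[Y_{\le i}]$. The free module $C_l$ is generated in degrees at most $l$, and $H_l(C)=0$ for $0<l<i$. Let $Z_0=J$, and let $Z_l\subseteq C_l$ be the module of cycles for $l\ge1$. There are exact sequences
$$0\to Z_l\to C_l\to Z_{l-1}\to0,\qquad 1\le l\le i.$$
They give $\reg Z_l\le\max(l,\reg Z_{l-1}+1)\le l+1$. Thus $H_i(C)$ is generated in degrees at most $i+1$, and we can choose $Y_{i+1}$.
\end{proof}

Now assume that $\Lambda=\Lambda_p$ is linear. Let $\cD$ be the sheaf of differential graded algebras on $\PP^n$ associated to $P[Y]\otimes_A\k$. Then $H_0(\cD)=\cO_\Lambda$. Let $\fa$ be the kernel of $\cD\to\cO_\Lambda$, so that $\fa_0=\cI_\Lambda$ and $\fa_i=\cD_i$ for $i\ge1$.

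\begin{lem}\label{lem_filtration}
If $\cE[-1]$ is $1$-regular, then $\HH^i(\fa(t))=0$ for $i\ge0$ and $t\ge-i$.
\end{lem}

\begin{proof}
We have $\fa/\fa^2=\cE$. Since $\cD$ is a free algebra over $\cO_{\PP^n}$ and $\Lambda$ is regularly embedded, there are isomorphisms of complexes
$$\fa^j/\fa^{j+1}\cong\Sym^j_{\cO_\Lambda}\cE.$$
In characteristic zero, the right side is a direct summand of $\cE^{\otimes j}=(\cE[-1])^{\otimes j}[j]$. By \eqref{eq_low}, its homology lies in degrees $\ge j$. By Lemma \ref{lem_regular}(2), $(\cE[-1])^{\otimes j}$ is $j$-regular. Therefore
\begin{equation}\label{eq_graded}
\HH^i\bigl((\fa^j/\fa^{j+1})(t)\bigr)=0\quad\text{for } j\ge1,\ i\ge0,\ t\ge-i.
\end{equation}

We claim that $H_i(\fa^j)=0$ for $i<j$. This is a local statement. Since $H_i(\fa^l/\fa^{l+1})=0$ for $l\ge j$, every class in $H_i(\fa^j)$ is represented by a cycle of $\fa^N$, with $N$ as large as we wish. A monomial of homological degree $i$ contains at most $i$ variables, so $(\fa^N)_i\subseteq\cI_\Lambda^{N-i}\cD_i$. For large $N$, the Artin--Rees lemma gives
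$$Z_i(\cD)\cap\cI_\Lambda^{N-i}\cD_i\subseteq\cI_\Lambda^{j+1}Z_i(\cD)\subseteq\cI_\Lambda Z_i(\fa^j).$$
Hence $H_i(\fa^j)=\cI_\Lambda H_i(\fa^j)$. But $H_i(\fa^j)$ is a module over $H_0(\cD)=\cO_\Lambda$, so it is zero.

By the claim, $\HH^i(\fa^{n+1}(t))=0$ for $i\ge0$ and all $t$. Together with \eqref{eq_graded} for $1\le j\le n$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Assume that $\reg R_p\le0$. Then $J$ is generated in degrees at most $1$, and $J_0\subseteq\n$. Thus $\Lambda$ is linear, say of dimension $k$. Form $\cE$ from the resolution of Lemma \ref{lem_degrees}, and let $0\le i<k$. For $l\ge1$, the bundle $\cE_l$ is a sum of line bundles $\cO_\Lambda(-c)$ with $c\le l$, so $H^{i+l}(\cE_l(-i))=0$. Also $\cE_0=\cO_\Lambda(-1)^{n-k}$, and $H^i(\cE_0(-i))=0$ because $i<k$. Hence $\HH^i(\cE(-i))=0$, and Lemma \ref{lem_E} gives condition (2).

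Conversely, assume (1) and (2). The terms of positive homological degree of $P[Y]$ form a free resolution of $J$. So $\cJ\otimes_A^{\mathbf L}\k\simeq\cD_{\ge1}[-1]$, where
$$0\to\cI_\Lambda\to\fa\to\cD_{\ge1}\to0.$$
The sheaf $\cI_\Lambda$ is $1$-regular. By Lemmas \ref{lem_E} and \ref{lem_filtration}, we get
$$\HH^i\bigl(\cJ(t)\otimes_A^{\mathbf L}\k\bigr)=0\quad\text{for } i\ge\max(1,1-t).$$
Fix $t$, and let $i$ be the largest index, if any, with $H^i(\cJ(t))\ne0$. Since $\mathbf R\Gamma$ commutes with $-\otimes_A^{\mathbf L}\k$, we have
$$\HH^i\bigl(\cJ(t)\otimes_A^{\mathbf L}\k\bigr)\cong H^i(\cJ(t))\otimes_A\k,$$
which is nonzero by Nakayama's lemma. Thus $i<\max(1,1-t)$. This is \eqref{eq_stalk}, and so $\reg R_p\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
The blow-up $B$ is smooth. A linear fiber is therefore regularly embedded in $B$, and $\cN_p\simeq N^*_{\Lambda_p/B}$. Now apply Theorem \ref{thm_main}.
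\end{proof}

\section{Linear resolutions of large powers of ideals of smooth varieties}\label{sec_smooth}

In this section, we prove Theorem \ref{thm_positive}. Let $I$ be the ideal of a smooth variety $X$, generated in degree $d$ and having linear syzygies. The ideal sheaf $\cI_X$ is locally generated by a regular sequence, so its symmetric and Rees algebras agree. Hence $B$ is cut out by the bilinear forms given by the linear syzygies. In particular, $\cJ(1)$ is globally generated, and all fibers are linear.

A point $p$ corresponds to a hyperplane $W_p\subset W$. Choose $f\in W\setminus W_p$. The ideal $I_\Lambda$ of $\Lambda=\Lambda_p$ is generated by the coefficients of $f$ in the linear syzygies. Thus
\begin{equation}\label{eq_colon}
I_\Lambda=(W_p):f.
\end{equation}
So either $\Lambda\subseteq X$, or $X\cap\Lambda$ is the hypersurface $f=0$ of $\Lambda$.

\begin{lem}\label{lem_small}
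If $\dim\Lambda\le1$, then condition (2) of Theorem \ref{thm_main} holds at $p$. If $\dim\Lambda=2$, it holds if and only if $T_p^*\to H^0(N^*_{\Lambda/B})$ is surjective.
\end{lem}

\begin{proof}
Let $k=\dim\Lambda$. By Lemma \ref{lem_E} and its proof, it suffices to show that $\HH^{k-1}(\cE(1-k))=0$ when $k\ge1$. This group equals $H^k(\cF(1-k))$, where $\cF=H_1(\cE)$. By \eqref{eq_low} and the vanishing of $H^{k-1}(\cO_\Lambda(-k))$, it embeds in $H^k(\cJ\otimes\cO_\Lambda(1-k))$. The last group is zero, because $\cJ\otimes\cO_\Lambda(1-k)$ is a quotient of a sum of copies of $\cO_\Lambda(-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}(1)]
A fiber of dimension at least $2$ would give a plane curve of degree $d$ on $X$. So all fibers have dimension at most $1$, and we conclude by Lemma \ref{lem_small} and Theorem \ref{thm_main}.
\end{proof}

For larger fibers, the conormal bundle can be read off from $X$.

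\begin{lem}\label{lem_conormal}
Suppose that $\Lambda\not\subseteq X$, and let $C=X\cap\Lambda$. There is an exact sequence
$$0\to N^*_{\Lambda/B}\to N^*_{\Lambda/\PP^n}(d)\to N^*_{C/X}(d)\to0.$$
Under $T_p^*\cong W_p$, the map $T_p^*\to H^0(N^*_{\Lambda/B})$ sends a form to its class modulo $I_\Lambda^2$.
\end{lem}

\begin{proof}
The bundle $N^*_{\Lambda/B}$ is generated by the classes of the functions $w/f$, $w\in W_p$. Away from $C$, multiplication by $f$ identifies it with $N^*_{\Lambda/\PP^n}(d)$. Being torsion-free, it is the image of $W_p\otimes\cO_\Lambda$ in $N^*_{\Lambda/\PP^n}(d)$. By \eqref{eq_colon}, $I\cap I_\Lambda=(W_p)+fI_\Lambda=(W_p)$. The cokernel is therefore $(\cI_\Lambda+\cI_X)/(\cI_\Lambda^2+\cI_X)$ twisted by $d$.
\end{proof}

\begin{prop}\label{prop_surface}
Let $X\subset\PP^n$, $n\ge4$, be a smooth projectively normal surface whose ideal $I$ is generated by quadrics with linear syzygies. Let $L=\cO_X(1)$. Then $I^s$ has a linear resolution for $s\gg0$ if and only if
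$$\Sym^2H^0(L-C)\to H^0(2L-2C)$$
is surjective for every plane conic $C\subset X$, smooth or not.
\end{prop}

\begin{proof}
As $X$ contains no plane and no quadric surface, the fibers have dimension at most $2$. Those of dimension $2$ are the planes $\Lambda$ spanned by conics $C\subset X$, and then $C=X\cap\Lambda$.

Let $G$ be the space of quadrics in $I_\Lambda$ whose restriction to $X$ vanishes on $2C$. By Lemma \ref{lem_conormal}, $H^0(N^*_{\Lambda/B})=G/(I_\Lambda^2)_2$. A section of $2L-2C$ lifts to a quadric containing $C$, and this quadric lies in $I_\Lambda$ after we subtract a multiple of $f$. Hence $G/W_p=H^0(2L-2C)$. Since $(I_\Lambda)_1=H^0(L-C)$, the map in the statement has the same cokernel as $T_p^*\to H^0(N^*_{\Lambda/B})$. Now apply Lemma \ref{lem_small} and Theorem \ref{thm_main}.
\end{proof}

For K3 surfaces, we use two classical results. First, a globally generated line bundle on a K3 surface that defines a birational morphism is normally generated \cite[Theorem 6.1]{SD}. In particular, $X$ is arithmetically Cohen--Macaulay and has the Betti numbers of a canonical curve. Second, the ideal of a canonical curve of Clifford index at least $3$ has linear syzygies \cite{Sc,Vo}.

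\begin{proof}[Proof of Theorem \ref{thm_positive}(2)]
By these results, Clifford index at least $3$ implies that $I$ has linear syzygies.

Assume that $I$ has linear syzygies. Let $C\subset X$ be a conic, spanning the fiber $\Lambda$. As $C=X\cap\Lambda$, the bundle $L-C$ is globally generated, and it defines the projection from $\Lambda$. Suppose that this projection is not birational. Then a general point $z\in X$ lies on a line $\ell$ that meets $\Lambda$ and contains another point $z'\in X\setminus\Lambda$. A K3 surface is not covered by lines, so $\ell\cap X=\{z,z'\}$, and $\varphi$ contracts the strict transform of $\ell$. Since $\ell$ meets $\Lambda$ outside $X$, it lies in the fiber $\Lambda$, a contradiction. Hence $L-C$ is normally generated. By Proposition \ref{prop_surface}, all large powers of $I$ are linear.

It remains to show that if some $I^s$ has a linear resolution, then a general hyperplane section $D$ has Clifford index at least $3$. On $\PP^n\setminus X$, the maps defined by $I$ and $I^s$ have the same fibers, and the graph of the second is cut out by the linear syzygies of $I^s$. So the closures of these fibers are linear.

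The curve $D$ is cut out by quadrics, so its Clifford index is at least $2$. If it equals $2$, then $D$ is tetragonal or a plane sextic. In the first case, let $\Gamma$ be a smooth conic through the four coplanar points of a general divisor of a $g^1_4$. In the second, let $\Gamma$ be the twisted cubic that is the image of a general line of the plane; it meets $D$ in six points. In both cases $\Gamma\not\subset X$ and $\Gamma$ meets $X$ in $2\deg\Gamma$ points, so $\Gamma$ is contracted. Then its linear span is contracted too, and so meets $X$ in a quadric hypersurface. This is impossible, since the intersection lies in a proper linear section of $D$ and is finite.
\end{proof}

\section{Smooth varieties with no linear power}\label{sec_example}

In this section, we prove Theorem \ref{thm_negative}. The example is a projection from a point of a scroll over a quadric. We compute its syzygies with kernel bundles, as in \cite{EL}; syzygies of such projections were studied in \cite{KP}.

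Let $m=e+1\ge3$ and $a=4m$. Let $Q\subset\PP^m$ be a smooth quadric with coordinate ring $T=\Sym(U)/(q)$, where $U=T_1$. Choose points of the affine cone over $Q$ whose evaluations form a basis of $T_{2m}^*$, and let $\lambda\in T_a^*$ be the sum of the evaluations at these points. Then
\begin{equation}\label{eq_pairing}
(g,h)\mapsto\lambda(gh)\quad\text{is a nondegenerate pairing on } T_{2m}.
\end{equation}
As $T$ is a domain, the corresponding pairing on $U\times T_{a-1}$ has rank $m+1\ge4$. Put $V=\ker\lambda$.

The functional $\lambda$ is not a combination of two evaluations, so $V$ has no base point and separates the points of $Q$. Also $UV=T_{a+1}$. Indeed, a functional $\psi$ vanishing on $UV$ satisfies $\psi(xg)=\xi(x)\lambda(g)$ for some $\xi\in U^*$. If $\xi\ne0$, the identity $\xi(x)\lambda(x'h)=\xi(x')\lambda(xh)$ would force the rank above to be at most one.

Let $S=\Sym(U\oplus V)$, with $U$ in bidegree $(1,0)$ and $V$ in bidegree $(0,1)$. Let $\widetilde E$ be the bigraded $S$-algebra with $\widetilde E_{i,j}=T_{i+aj}$ for $i,j\ge0$. Let $E$ be the subalgebra obtained by replacing $\widetilde E_{0,1}=T_a$ with $V$. With the total grading, we have
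\begin{equation}\label{eq_projection}
0\to E\to\widetilde E\xrightarrow{\ \lambda\ }\k(-1)\to0.
\end{equation}
The variety $X=\Proj E=\PP(\cO_Q(1)\oplus\cO_Q(a))$ is smooth of dimension $m$.

Let $M_U$ and $M_V$ be the kernels of $U\otimes\cO_Q\to\cO_Q(1)$ and $V\otimes\cO_Q\to\cO_Q(a)$. Put $M_{u,v}=\bigwedge^uM_U\otimes\bigwedge^vM_V$.

\begin{lem}\label{lem_kernel}
If $1\le u+v\le m$, then $M_{u,v}$ is $2m$-regular.
\end{lem}

\begin{proof}
The sheaf $\cO_Q$ is $1$-regular and has no intermediate cohomology. Since $UV=T_{a+1}$, the defining sequences show that $M_U$ and $M_V$ are $2$-regular. If a bundle $\cG$ on $Q$ is $c$-regular, the kernel of $H^0(\cG(c))\otimes\cO_Q(-c)\to\cG$ is $(c+1)$-regular. So $\cG$ has a resolution whose $l$-th term is a sum of copies of $\cO_Q(-c-l)$. It follows that regularity is subadditive on tensor products of bundles on $Q$. Finally, $M_{u,v}$ is a summand of $M_U^{\otimes u}\otimes M_V^{\otimes v}$.
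\end{proof}

\begin{lem}\label{lem_Np}
We have $\Tor_i^S(E,\k)_{i+w}=0$ for $0\le i\le m-1$ and $w\ge2$.
\end{lem}

\begin{proof}
By \eqref{eq_projection}, it suffices to prove the following two claims.

\smallskip
\noindent\textbf{Claim 1.} The same vanishing holds for $\widetilde E$.

In the Koszul complex $\bigwedge V\otimes\bigwedge U\otimes\widetilde E$, take homology with respect to $U$ first. The integer $w$ is the total degree of the coefficient in $\widetilde E$. Since $\reg T=1$, the summand $\widetilde E_{*,0}=T$ contributes only to $w\le1$. For $j\ge1$, the module $\widetilde E_{*,j}=T_{\ge aj}$ has a linear resolution over $\Sym U$. Its $u$-th Koszul homology is $Z_{u,j}=H^0(M_{u,0}(aj))$, and it contributes only to $w=j$. So we need the exactness of
$$\textstyle\bigwedge^{v+1}V\otimes Z_{u,w-1}\to\bigwedge^vV\otimes Z_{u,w}\to\bigwedge^{v-1}V\otimes Z_{u,w+1}$$
for $u+v\le m-1$ and $w\ge2$. The homology embeds in $H^1(M_{u,v+1}(aw-a))$, which is zero by Lemma \ref{lem_kernel}.

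\smallskip
\noindent\textbf{Claim 2.} The map $\Tor_i^S(\widetilde E,\k)\to\Tor_i^S(\k(-1),\k)=\bigwedge^i(U\oplus V)$ is surjective for $1\le i\le m$.

Let $u+v=i$. A section of $M_{u,v}(a)$ is a Koszul cycle in $\bigwedge^uU\otimes\bigwedge^vV\otimes\widetilde E_{0,1}$, and its image is obtained by applying $\lambda$ to the coefficients. Let $z\in Q$. By \eqref{eq_pairing}, there is $g\in T_{2m}$ such that $h\mapsto\lambda(gh)$ is evaluation at $z$. For a section $\sigma$ of $M_{u,v}(2m)$, the cycle $g\sigma$ maps to $\sigma(z)$. By Lemma \ref{lem_kernel}, this bundle is globally generated. So the image contains $\bigwedge^uU_z\otimes\bigwedge^vV_z$, where $U_z$ and $V_z$ consist of the forms vanishing at $z$.

Let $\omega$ be a linear form on $\bigwedge^uU\otimes\bigwedge^vV$ vanishing on all these subspaces. Fix general values for all its arguments but one. These $i-1\le\dim Q$ forms have two distinct common zeros $z,z'$ on $Q$, by Bertini's and B\'ezout's theorems. In the remaining argument, $\omega$ vanishes on $U_z+U_{z'}=U$, or on $V_z+V_{z'}=V$. Hence $\omega=0$, which proves the claim.
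\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_negative}]
By Lemma \ref{lem_Np} and the equality $E_1=S_1$, we have $E=S/I$, where $I$ is the ideal of $X$ and satisfies $N_{2,e}$.

Let $P=\Sym U$. The components of $I$ of degrees $0$ and $1$ in $V$ are $qP$ and $N=\ker(P\otimes V\to T)$. Those of $I^s$ are therefore $q^sP$ and $q^{s-1}N$. The part of the Koszul complex of $I^s$ of degree $1$ in $V$ is the cone of the map of Koszul complexes over $P$ induced by the inclusion $q^sP\otimes V\subseteq q^{s-1}N$. Hence
$$\Tor_i^S(I^s,\k)_{(t,1)}\cong\Tor_i^P(K,\k)_{t-2s+2},\qquad K=N/(qP\otimes V),$$
where $K$ is graded by the degree in $U$. Now $K=\ker(T\otimes V\to T)$, and its sheaf is $M_V$. Its second local cohomology in degree zero is
$$H^1(Q,M_V)=T_a/V\ne0.$$
So $\reg K\ge2$, and $\reg I^s\ge2+(2s-2)+1=2s+1$ for every $s\ge1$.
\end{proof}

\begin{rem}
In this example, the linear space $\Lambda=\PP^m$ defined by $V$ is a fiber, and it meets $X$ in $Q$. By Lemma \ref{lem_conormal}, $N^*_{\Lambda/B}$ is the kernel of $V\otimes\cO_\Lambda(1)\to\cO_Q(a+1)$. Thus $H^1(N^*_{\Lambda/B}(-1))=T_a/V$, which is the obstruction predicted by Theorem \ref{thm_smooth}.
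\end{rem}

\end{document}
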